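\documentclass[review]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{lem}{Lemma}
\newtheorem{quest}{Question}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}

\title{The Finiteness Property Fails with Positive Probability for
Continuous-Time Switching Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the fastest growth of a continuous-time linear switching system
is attained by a \emph{periodic} switching law. This \emph{finiteness property}
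is known to hold in dimension at most three and to have exceptions in dimension
four. In discrete time, the exceptions are conjectured to form a set of measure
zero.

We prove that in continuous time they form a set of \emph{positive Lebesgue
measure}, for every dimension $d\ge4$ and every number $m\ge2$ of matrices. Their
proportion even tends to one near explicit systems. For the exceptions that we
construct, the largest growth rate is attained by a quasi-periodic law, and every
periodic law is strictly slower.

The result applies to \emph{consensus systems}. With five agents or more and two
communication graphs with random weights, there is a positive probability that no
periodic switching produces the slowest convergence.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A linear switching system evolves according to one of finitely many matrices, and
an adversary chooses which matrix is active at each moment. Its stability depends
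on one number, the largest exponential growth rate that the adversary can
produce. Such systems model plants with several operating modes, time-varying
uncertainties, and networks of agents whose communication graph changes
\cite{jungers,shorten,olfati}.

This rate is hard to determine. In discrete time, it is undecidable whether all
products of two matrices remain bounded \cite{blts}. The usual remedy is to
examine only periodic switching, whose growth rate is given by the eigenvalues of
a single matrix. A system has the \emph{finiteness property} when some periodic
switching attains the largest rate. Lagarias and Wang \cite{lw} conjectured that
every discrete-time system has this property, and proved it in the presence of a
polyhedral extremal norm. Chevalier, Hendrickx and Jungers \cite{chj} then found
the exact period up to which products must be examined when the matrices share a
nonincreasing polyhedral seminorm, a case that includes consensus systems.

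The conjecture is false \cite{bousch,hmst}, but the classical counterexamples
need finely tuned parameters. In the families studied by Morris and Sidorov
\cite{ms}, these parameters form a set of Hausdorff dimension zero. Maesumi
\cite{maesumi} conjectured that almost every tuple of matrices has the finiteness
property. This expectation underlies the exact algorithms of the field, which
search for an optimal periodic product and then certify it \cite{gp}. It also
agrees with the theorem of Contreras \cite{contreras} that generic Lipschitz
functions on a full shift are maximized by periodic orbits.

In continuous time, the question of whether periodic switching decides stability
goes back to the theory of absolute stability \cite{pr} and is raised in the
survey \cite{shorten}. Bochi and Morris \cite{bm} recently proved that it does for
all real systems of dimension at most three. In dimension four it need not, by an
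example of Morris discussed in the same paper. These results leave open whether
periodic switching suffices for \emph{almost every} system, which is what matters
when the matrices come from an application.

\subsection*{Our Contribution}

We show that it does not. For all $d\ge4$ and $m\ge2$, the $m$-tuples of real
$d\times d$ matrices without the continuous-time finiteness property form a set of
positive Lebesgue measure (Theorem~\ref{th:main}). No structure is imposed on the
matrices, and periodic laws may use arbitrary convex combinations of them. The
continuous-time counterpart of Maesumi's conjecture is therefore false, and by
\cite{bm} dimension four is the first in which it can be. We make no claim about
the discrete-time conjecture itself.

The mechanism is as follows. We start from a system whose best law is periodic,
but whose state turns by an irrational angle during each period. After a
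perturbation, the adversary gains by adapting the switching times to the current
angle. Since these times vary continuously, even a very small gain is worth
taking. For most perturbations the adapted motion is still an irrational rotation,
so the best law is no longer periodic.

The proofs are self-contained, but several of the tools have a history. Extremal
norms and their adjoint trajectories are due to Barabanov \cite{barabanov}, and
Lemma~\ref{lem:bound} adapts a known bound for irreducible systems \cite{wirth}.
The planar switching rule in Lemma~\ref{lem:ref} is classical \cite{boscain}. Our
Newton iteration follows the Lagrangian form of KAM theory \cite{sz,lm}, with
additional hyperbolic directions as in \cite{fls}. The use of an invariant curve
as a certificate of optimality comes from the calculus of variations
\cite{mather}.

\section{Problem Setting}

Let $\cA=(A_0,\dots,A_{m-1})$ be a tuple of real $d\times d$ matrices. A
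\emph{switching law} is a measurable map $u$ from $\R$ to the simplex
$\{u\in\R^m: u_j\ge0,\ \sum_j u_j=1\}$. It defines the system
$$\dot x=A_{u(t)}x,\qquad A_u=\sum_j u_jA_j,$$
whose transition matrix from time $0$ to time $t$ is denoted by $\Phi_u(t)$. We
use two standard facts: the laws form a weak-$*$ compact set, and $\Phi_u(t)$
depends continuously on $(\cA,u,t)$. The \emph{exponent} of $\cA$ is
$$\lambda(\cA)=\lim_{t\to\infty}\frac1t\log\max_u\|\Phi_u(t)\|
=\inf_{t>0}\frac1t\log\max_u\|\Phi_u(t)\|,$$
for any operator norm. Piecewise constant laws that use one matrix at a time are
dense, so they give the same exponent. The system is exponentially stable if and
only if $\lambda(\cA)<0$.

A law of period $T$ has growth rate $\frac1T\log\rho(\Phi_u(T))\le\lambda(\cA)$,
where $\rho$ is the spectral radius.

\begin{defi}[Finiteness Property]
The tuple $\cA$ has the \emph{finiteness property} if some periodic law has growth
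rate $\lambda(\cA)$.
\end{defi}

Suppose that $\cA$ does not have this property, and subtract $\lambda(\cA)I$ from
each matrix. The resulting system is exponentially stable under every periodic
law, but not under arbitrary switching.

The function $\lambda$ is upper semicontinuous, and the best rate over periods in
$[1/n,n]$ is continuous in $\cA$. The tuples with the finiteness property
therefore form a Borel set.

\begin{quest}\label{q}
Given $d$ and $m$, does Lebesgue almost every $m$-tuple of real $d\times d$
matrices have the finiteness property?
\end{quest}

\section{The General Case}

We answer Question~\ref{q} negatively for all $d\ge4$ and $m\ge2$. We first
describe a reference system, and show that the worst trajectories of nearby
systems stay close to its own. We then construct quasi-periodic trajectories and
prove that they are the worst ones.

\subsection{A Reference System}

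\begin{ex}\label{ex:ref}
Identify $\R^d$ with $\Cx^2\times\R^{d-4}$ and write $x=(x_1,x_2,x_3)$. For
$\omega\in\R$, the tuple $\cA^\omega$ is defined by
$$A_0x=(0,\,x_1,\,0),\qquad A_1x=(i\omega x_1-x_2,\ i\omega x_2,\ 0),\qquad
A_j=0\quad(j\ge2).$$
Let $c>0$ solve $c\tanh c=1$, and set
$$k=e^{-c},\qquad \tau=k+\frac1k,\qquad \lambda_*=\frac{k}{1-k^2},
\qquad\text{so that } \lambda_*\tau=c.$$
For any tuple, the \emph{cycle} $v=(v_0,v_1)$ consists of using $A_0$ for a time
$v_0$ and then $A_1$ for a time $v_1$. Its length is $T(v)=v_0+v_1$ and its matrix
is $M(v)=e^{v_1A_1}e^{v_0A_0}$. For $\cA^\omega$ and $x_1\ne0$,
\begin{equation}\label{eq:M}
M(v)x=\big(e^{i\omega v_1}(1-v_1w)\,x_1,\ e^{i\omega v_1}w\,x_1,\ x_3\big),
\qquad w=\frac{x_2}{x_1}+v_0 .
\end{equation}
The cycle $v_*=(\tau,\tau)$ multiplies the complex line through $(1,-k,0)$ by
$k^{-2}e^{i(\pi+\omega\tau)}$. The other eigenvalues of $M(v_*)$ have modulus
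$k^2$ or $1$.
\end{ex}

Almost every real number is a Lebesgue density point of one of the closed sets
$$D=\{\alpha\in\R:\ |e^{in\alpha}-1|\ge\gamma n^{-2}\text{ for all }n\ge1\},
\qquad\gamma>0.$$
We fix $\gamma$ and $\omega_*\ne0$ such that $\alpha_*=\pi+\omega_*\tau$ is a
density point of $D$, and we write $\cA_*=\cA^{\omega_*}$. The letter $C$ denotes
constants that depend only on $d,m,\gamma,\omega_*$.

The cone
$$\cC=\{(e^{i\vartheta}a,0):\ \vartheta\in\R,\ a\in\R^2\setminus\{0\}\}
=\{x\ne0:\ \im(\bar x_1x_2)=0,\ x_3=0\}$$
is a smooth manifold, and it is invariant under all laws for $\cA_*$.

\begin{lem}\label{lem:ref}
We have $\lambda(\cA_*)=\lambda_*$. There is a $C^1$ function $\Lambda$ on $\cC$,
with $\Lambda(tx)=\Lambda(x)+\log t$ for $t>0$, such that the following holds for
the solutions of $\dot x=(A_u-\lambda_*I)x$ in $\cC$.
\begin{itemize}
\item The functions $h_j(x)=d\Lambda_x\big((A_j-\lambda_*I)x\big)$ are
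nonpositive.
\item $\Lambda$ is constant along a solution if and only if its law repeats the
cycle $v_*$, with $x_2=-kx_1$ at the start of each cycle.
\item Such a solution passes through each point of $\cC$. It is recurrent and
dense in its level set of $\Lambda$. Along it, $h_0-h_1$ vanishes only at the
switching times, and these zeros are simple.
\end{itemize}
\end{lem}

\begin{proof}
Write $a=|a|(\cos\varphi,\sin\varphi)$ and
$\kappa(\varphi)=\lambda_*\cos2\varphi+\frac12\sin2\varphi$. The function $\kappa$
has simple zeros at $\tan\varphi=-k$ and $\tan\varphi=1/k$, and is positive for
$-k<\tan\varphi<1/k$. Let $G$ be a primitive of the continuous function
$$G'(\varphi)=\frac{\lambda_*-\sin\varphi\cos\varphi}{\cos^2\varphi}
\ \text{ if }\kappa\ge0,\qquad
G'(\varphi)=\frac{\lambda_*+\sin\varphi\cos\varphi}{\sin^2\varphi}
\ \text{ if }\kappa\le0,$$
and put $\Lambda=\log|a|+G(\varphi)$. The time derivative of $(\log|a|,\varphi)$
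is $(\sin\varphi\cos\varphi,\cos^2\varphi)$ under $A_0$, and
$(-\sin\varphi\cos\varphi,\sin^2\varphi)$ under $A_1$. Hence
$$(h_0,h_1)=\Big(0,-\frac{\kappa}{\cos^2\varphi}\Big)\ \text{ if }\kappa\ge0,
\qquad
(h_0,h_1)=\Big(\frac{\kappa}{\sin^2\varphi},0\Big)\ \text{ if }\kappa\le0,$$
while $h_j=-\lambda_*$ for $j\ge2$. So $\Lambda$ is constant exactly when the law
uses $A_0$ while $\kappa>0$ and $A_1$ while $\kappa<0$. The angle then crosses the
zeros of $\kappa$ with positive speed, and at a crossing the time derivative of
$h_0-h_1$ is $\kappa'(\varphi)\ne0$.

Starting from $a=(1,-k)$, this rule produces the cycle $v_*$, which leads through
$(1,1/k)$ to $-k^{-2}(1,-k)$. Since $e^{2\lambda_*\tau}=k^{-2}$, the solution of the
shifted equation arrives at $-a$. Therefore $G(\varphi+\pi)=G(\varphi)$, and
$\Lambda$ is well defined on $\cC$. Each cycle multiplies $x$ by $e^{i\alpha_*}$,
and $\alpha_*/\pi$ is irrational, which gives recurrence and density.

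Finally, $\Lambda$ never increases and $\cC$ spans $\Cx^2$. The matrices
$e^{-\lambda_*t}\Phi_u(t)$, $t\ge0$, are thus uniformly bounded, so
$\lambda(\cA_*)\le\lambda_*$. The cycle $v_*$ attains this rate.
\end{proof}

The function $\lambda$ is continuous at $\cA_*$. Indeed, it is upper
semicontinuous, and it is bounded below by the continuous function
$\frac1{2\tau}\log\rho(M(v_*))$, with equality at $\cA_*$.

We now choose coordinates. For $x_1\ne0$, let
$$\theta=\arg x_1,\qquad y=(y_1,y_\perp)
=\Big(\re\frac{x_2}{x_1}+k,\ \Big(\im\frac{x_2}{x_1},\frac{x_3}{|x_1|}\Big)\Big),
\qquad z=(\theta,y).$$
The pair $z$ determines $x$ up to a positive factor. For $(\cA,y,v)$ near
$(\cA_*,0,v_*)$, the map $x\mapsto\tilde x=M(v)x$ induces a map
$$z\mapsto F(z,v)=\big(\theta+f(z,v),\ g(z,v)\big),$$
where we take the branch of $f$ that is close to $\alpha_*$. We measure the growth
during the cycle by
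$$R(z,v)=\log\frac{|\tilde x_1|}{|x_1|}+V_*(g(z,v))-V_*(y),\qquad
V_*(y)=\lambda_*y_1+b_1y_1^2+b_2|y_\perp|^2.$$
The terms in $V_*$ telescope along a trajectory. The constants $b_1,b_2$ are
chosen in the next lemma.

For $\cA^\omega$, the functions $f,g,R$ do not depend on $\theta$, and $g,R$ do
not depend on $\omega$. At $(y,v)=(0,v_*)$, equation \eqref{eq:M} gives
\begin{equation}\label{eq:base}
f=\pi+\omega\tau,\qquad \partial_\omega f=\tau,\qquad g=0,\qquad \|g_y\|\le k^2<1 .
\end{equation}
A small perturbation of the matrices adds small trigonometric polynomials in
$\theta$ to the real and imaginary parts of
$(e^{-i\theta}\tilde x_1,e^{-i\theta}\tilde x_2,\tilde x_3)/|x_1|$. Hence $f,g,R$
extend holomorphically to $|\im\theta|\le2$ and to a fixed complex neighborhood of
$(\cA_*,0,v_*)$ in the variables $(\cA,y,v)$.

\begin{lem}\label{lem:hess}
There are $b_1,b_2>0$ such that, for $\cA^\omega$, the function $R-\lambda_*T$ of
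$(y,v)$ has value zero, gradient zero and a negative definite Hessian $Q$ at
$(0,v_*)$.
\end{lem}

\begin{proof}
First let $y_\perp=0$. Take $w=y_1-k+v_0$ and $\tilde w=v_1-1/w$, and use
$(y_1,w,\tilde w)$ as coordinates. The base point is $(0,1/k,1/k)$. By
\eqref{eq:M}, $|\tilde x_1/x_1|=w\tilde w$ and the new value of $y_1$ is
$k-1/\tilde w$. Therefore
$$R-\lambda_*T=j(w)+j(\tilde w)+b_1\big((k-1/\tilde w)^2-y_1^2\big),\qquad
j(w)=\log w-\lambda_*\Big(w+\frac1w\Big).$$
We have $j(1/k)=j'(1/k)=0$ and $j''(1/k)<0$, so the claim holds in these three
variables when $b_1$ is small.

The function $R$ is even in $y_\perp$. Its gradient in $y_\perp$ and the mixed
block of its Hessian thus vanish at the base point. Its quadratic part in
$y_\perp$ is the sum of a form independent of $b_2$ and of
$b_2(|g_yy_\perp|^2-|y_\perp|^2)$. By \eqref{eq:base}, this is negative definite
when $b_2$ is large.
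\end{proof}

\subsection{Extremal Trajectories}

Let $\cS(\cA)$ be the semigroup of the matrices $e^{-\lambda(\cA)t}\Phi_u(t)$,
$t\ge0$. All its elements have spectral radius at most one.

\begin{lem}\label{lem:bound}
The semigroups $\cS(\cA)$ are uniformly bounded for $\cA$ near $\cA_*$.
\end{lem}

\begin{proof}
Otherwise there are $\cA_n\to\cA_*$ and $\Phi_n\in\cS(\cA_n)$ with $\|\Phi_n\|=n$.
Choose $\Phi_n$ of minimal duration. These durations tend to infinity, and all
elements of $\cS(\cA_n)$ of shorter duration have norm at most $n$. Along a
subsequence, $\Phi_n/n\to Z$ with $\|Z\|=1$.

For any $t>0$, splitting off the first and last $t$ units of time gives
$Z=\Psi Z_1\Psi'$, with $\|Z_1\|\le1$ and $\Psi,\Psi'\in\cS(\cA_*)$ of duration
$t$. These two matrices are bounded independently of $t$, block diagonal, and
equal to $e^{-\lambda_*t}I$ on $\R^{d-4}$. Hence $Z$ vanishes on $\R^{d-4}$ and has
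range in $\Cx^2$.

Now approximate arbitrary $\Psi,\Psi'\in\cS(\cA_*)$ by
$\Psi_n,\Psi_n'\in\cS(\cA_n)$. Since $|\tr(\Psi_n\Phi_n\Psi_n'\Phi_n)|\le d$, we
obtain
\begin{equation}\label{eq:tr}
\tr(\Psi Z\Psi'Z)=0.
\end{equation}
On $\Cx^2$, the real span of $\cS(\cA_*)$ is an algebra that contains $I$, $A_0$
and $A_1=A_1'+i\omega_*I$, where $A_1'x=(-x_2,0)$. It contains
$A_1^2+\omega_*^2I=2i\omega_*A_1'$, and thus also $A_0(iA_1')+(iA_1')A_0=-iI$. It
is therefore the algebra of all complex $2\times2$ matrices, and \eqref{eq:tr}
holds for all such $\Psi,\Psi'$.

Each of the four blocks of $Z$ is a real-linear map
$\zeta\mapsto a\zeta+b\bar\zeta$ of $\Cx$. Taking for $\Psi,\Psi'$ the multiples
$\beta,\beta'$ of a suitable matrix unit gives
$\re\big(\beta(a^2\beta'+|b|^2\bar\beta')\big)=0$ for all $\beta,\beta'\in\Cx$.
Thus $a=b=0$, which contradicts $\|Z\|=1$.
\end{proof}

For $\cA$ near $\cA_*$, the formula $N(x)=\sup_{\Phi\in\cS(\cA)}|\Phi x|$ therefore
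defines a norm, with $|x|\le N(x)\le C|x|$. It is nonincreasing along the
solutions of
\begin{equation}\label{eq:norm}
\dot x=(A_u-\lambda(\cA)I)x.
\end{equation}

\begin{defi}[Extremal Trajectory]
An \emph{extremal trajectory} is a solution of \eqref{eq:norm} on $\R$ with
$N(x(t))=1$ for all $t$.
\end{defi}

Extremal trajectories exist. For each $t$, some element of $\cS(\cA)$ of duration
$t$ has operator norm one for $N$, since otherwise the exponent would be smaller.
This gives arbitrarily long segments on which $N=1$, and we take a limit after
centering them.

Moreover, every periodic law with rate $\lambda(\cA)$ has an extremal trajectory.
Its transition matrix for \eqref{eq:norm} over one period has an eigenvalue of
modulus one. The real part of a corresponding eigenvector generates a recurrent
solution on $\R$, along which $N$ must be constant.

\begin{lem}\label{lem:loc}
Let $U$ be a neighborhood of $(0,v_*)$. If $\cA$ is close enough to $\cA_*$, then
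the law of every extremal trajectory is a concatenation of cycles. For each of
these cycles $v$, the state at its start satisfies $x_1\ne0$ and $(y,v)\in U$.
\end{lem}

\begin{proof}
Let $x$ be extremal and write $\lambda=\lambda(\cA)$. Choose a supporting
functional of $N$ at $x(t_0)$, transport it backwards in time, and take a limit as
$t_0\to\infty$. We obtain row vectors $\ell(t)$ with
$$\dot\ell=-\ell(A_u-\lambda I),\qquad \ell(t)x(t)=1,\qquad \ell(t)\le N .$$
Put $\eta_j=\ell(A_j-\lambda I)x$. Since
$\ell(t)e^{h(A_j-\lambda I)}x(t)\le1$ for $h\ge0$, we have $\eta_j\le0$. Since
$t'\mapsto\ell(t)x(t')$ is maximal at $t'=t$, we have $\sum_ju_j\eta_j=0$ almost
everywhere. So $u_j=0$ almost everywhere on $\{\eta_j<0\}$.

For $j\ge2$, $\eta_j$ is close to $-\lambda_*$, so only $A_0$ and $A_1$ are used.
The law uses $A_0$ where $\Delta=\eta_0-\eta_1$ is positive and $A_1$ where it is
negative. Moreover,
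\begin{equation}\label{eq:switch}
\dot\Delta=\ell(A_0A_1-A_1A_0)x ,
\end{equation}
whatever the values of $u_0$ and $u_1$.

Consider now any sequence $\cA_n\to\cA_*$ with extremal trajectories $x_n$. Along
a subsequence, the laws converge weakly, and $x_n,\ell_n,N_n$ converge locally
uniformly to limits $x,\ell,N$. The norm $N$ is nonincreasing for the system
\eqref{eq:norm} of $\cA_*$, and $N(x(t))=1$. In this system $x_3$ is proportional
to $e^{-\lambda_*t}$ and $\im(\bar x_1x_2)$ to $e^{-2\lambda_*t}$. Both are bounded
on $\R$, so they vanish and $x(t)\in\cC$.

The norm $N$ is constant along the recurrent solutions of Lemma~\ref{lem:ref},
hence on each level set of $\Lambda$. By homogeneity it is a multiple of
$e^\Lambda$ on $\cC$. Thus $\Lambda$ is constant along $x$, and the limit law
repeats the cycle $v_*$, with $y=0$ at the start of each cycle. Also, $\ell(t)$
supports $N$ at $x(t)$, so it agrees with $d\Lambda$ on the tangent space of
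$\cC$. The limit of $\Delta_n$ is therefore $h_0-h_1$, whose zeros are simple.

By \eqref{eq:switch}, $\Delta_n$ converges in $C^1$ on compact intervals. On any
such interval and for large $n$, the law of $x_n$ thus alternates between $A_0$
and $A_1$, and its switching times converge to those of the limit. This applies to
arbitrary time shifts of the $x_n$, which proves the lemma.
\end{proof}

\subsection{Invariant Curves}

Fix $\alpha\in D$ near $\alpha_*$ and a small tuple $B$. We work with the tuple
\begin{equation}\label{eq:tuple}
\cA=\cA^{\omega}+B,\qquad \omega=\frac{\alpha-\pi}{\tau}+\nu ,
\end{equation}
where $\nu$ is an unknown. A second unknown, $\lambda$, is the candidate growth
rate. We put $\mu=(\lambda-\lambda_*,\nu)$. With $p=(p_\theta,p_y)\in\R^{d-1}$ and
$q=(z,v,p)$, define
$$H(q)=R(z,v)-\lambda T(v)+p\cdot F(z,v).$$
We look for a curve
$$q(\xi)=\big((\xi,0),\,v_*,\,0\big)+\hat q(\xi),$$
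where $\hat q$ is $2\pi$-periodic and its $\theta$-component has mean zero. For a
function $a$ of $\xi$, we write $a^\pm(\xi)=a(\xi\pm\alpha)$, $a'$ for its
derivative and $\av a$ for its mean. Set
$$E=(H_z-p^-,\ H_v,\ F-z^+),\qquad L=H-p\cdot z^+,\qquad
\mathcal I=p\cdot(z')^+ .$$
These functions are periodic. The equation to be solved for $X=(\hat q,\mu)$ is
$$\cF(X):=\big(E,\ \av L,\ \av{\mathcal I}\big)=0 .$$
The last block of $E=0$ says that the cycle $v(\xi)$ maps $z(\xi)$ to
$z(\xi+\alpha)$. The first two blocks are first-order optimality conditions. By
\eqref{eq:base} and Lemma~\ref{lem:hess}, $X=0$ is a solution when $B=0$. For
every $X$, the chain rule gives
\begin{equation}\label{eq:id}
q'\cdot E=L'+\mathcal I-\mathcal I^- .
\end{equation}
In particular $\av{q'\cdot E}=0$, and differentiating in $\mu$ gives
$\av{q'\cdot E_\mu}=0$.

For $a=\sum_n a_ne^{in\xi}$ and $0\le s\le1$, let
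$\|a\|_s=\sum_n|a_n|e^{s|n|}$. These are Banach algebra norms, the shifts are
isometries, and $\|a'\|_{s-\sigma}\le\sigma^{-1}\|a\|_s$. If $\av a=0$, then
$b^+-b=a$ has a unique solution of mean zero, and $\alpha\in D$ gives
\begin{equation}\label{eq:coh}
\|b\|_{s-\sigma}\le C\sigma^{-2}\|a\|_s .
\end{equation}
The same holds for $b-b^-=a$. Put $|X|_s=\|\hat q\|_s+\|\hat q'\|_s+|\mu|$. Since
$f,g,R$ are holomorphic, a Taylor expansion in $\hat q$ shows that $\cF$ is
analytic from a fixed small ball for $|\cdot|_s$ to the space with norm
$\|\cdot\|_s$. Its first two derivatives are bounded uniformly in $s,\alpha,B$.

\begin{lem}\label{lem:lin}
There is $\epsilon_0>0$ with the following property. Let $\frac14\le s\le1$,
$0<\sigma\le s$ and $|\alpha-\alpha_*|+|B|+|X|_s\le\epsilon_0$. For every
$e=(e_1,e_2,e_3)$ with $\av{q'\cdot e_1}=0$, there is $Y$ such that
$$|Y|_{s-\sigma}\le C\sigma^{-5}\|e\|_s,\qquad
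\|D\cF(X)Y-e\|_{s-\sigma}\le C\sigma^{-6}\|E\|_s\|e\|_s .$$
If $E=0$, then every $e$ in the range of $D\cF(X)$ satisfies
$\av{q'\cdot e_1}=0$, and $Y$ is the only solution of $D\cF(X)Y=e$.
\end{lem}

\begin{proof}
Write $Y=(\delta,\delta\mu)$ with $\delta=(\delta z,\delta v,\delta p)$. The
derivative of $E$ with respect to $q$ is
$$\cL\delta=H''\delta-(\delta p^-,\,0,\,\delta z^+),$$
where $H''$ is the Hessian of $H$. In particular $\cL q'=E'$. Since $H''$ is
symmetric,
\begin{equation}\label{eq:wr}
q'\cdot\cL\delta=\delta\cdot E'+\chi-\chi^-,\qquad
\chi=\delta p\cdot(z')^+-p'\cdot\delta z^+ .
\end{equation}
The derivative of $\av L$ in the direction $Y$ is
$\av{\delta\cdot E}+\av{H_\mu}\delta\mu$. After an integration by parts, that of
$\av{\mathcal I}$ is $\av\chi$.

The function $\theta'$ is close to $1$, hence invertible in the algebra. We can
thus write $\delta=\phi q'+\zeta$ in a unique way, with $\phi$ scalar and $\zeta$
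having zero $\theta$-component. With $\psi=\phi^+-\phi$,
\begin{align*}
\cL\delta-\phi E'&=\cL\zeta+\big((\psi p')^-,\ 0,\ -\psi\,(z')^+\big),\\
\chi&=\zeta_p\cdot(z')^+-p'\cdot\zeta_z^+-\psi\,p'\cdot(z')^+ .
\end{align*}
The right-hand sides involve $\phi$ only through $\psi$. Let the superscript
$\circ$ delete the $\theta$-component, and define
$$\cK(\psi,\zeta)=\big(\chi,\ (\cL\delta-\phi E')^\circ\big).$$
A vector $e_1$ is determined by $e_1^\circ$ and $q'\cdot e_1$, with uniform
bounds. If we drop the three terms $\phi E'$, $\delta\cdot E'$ and
$\av{\delta\cdot E}$, the equation $D\cF(X)Y=e$ and the normalization
$\av{\delta\theta}=0$ become
\begin{align}
&\chi-\chi^-=q'\cdot(e_1-E_\mu\delta\mu),\qquad \av\chi=e_3,\label{eq:a}\\
&\cK(\psi,\zeta)=\big(\chi,\ (e_1-E_\mu\delta\mu)^\circ\big),\label{eq:b}\\
&\av{H_\mu}\delta\mu=e_2,\qquad \av\psi=0,\label{eq:c}\\
&\phi^+-\phi=\psi,\qquad \av{\phi\theta'}=0.\label{eq:d}
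\end{align}

We first show that $\cK$ is invertible. At $X=0$, $B=0$, we have $z'=(1,0)$ and
$p'=0$, so $\chi=\zeta_{p_\theta}$. The row of $\cK$ indexed by $p_\theta$ is
$f_y\zeta_y+f_v\zeta_v-\psi$, and it determines $\psi$ once $\zeta$ is known. Given
$\zeta_{p_\theta}$, the remaining rows form a system with constant coefficients
for $((\zeta_y,\zeta_v),\zeta_{p_y})$. On the $n$th Fourier mode, its matrix is
$$\begin{pmatrix}Q&J^*\\ J&0\end{pmatrix},\qquad J=(g_y-e^{in\alpha}I,\ g_v).$$
It is invertible, because $Q$ is negative definite and $J$ is onto by
\eqref{eq:base}. This holds with any point of the unit circle in place of
$e^{in\alpha}$, so the inverses are uniformly bounded. By a Neumann series, $\cK$
has a uniformly bounded inverse for all the norms $\|\cdot\|_{s'}$,
$0\le s'\le s$, when $\epsilon_0$ is small.

For a given $\delta\mu$, equation \eqref{eq:a} has a unique solution $\chi$,
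because the right-hand side of its first part has mean zero. Then \eqref{eq:b}
determines $(\psi,\zeta)$, and \eqref{eq:c} becomes a $2\times2$ linear system for
$\delta\mu=(\delta\lambda,\delta\nu)$. At $X=0$, $B=0$, we have
$q'\cdot E_\mu=0$ and $H_\mu=(-2\tau,0)$, and the only nonzero entry of $E_\nu$ is
$\tau$, in the row $p_\theta$. The matrix of the system is then triangular, with
diagonal $(-2\tau,\tau)$.

In general, the entries of this matrix are means, and can be estimated in
$\|\cdot\|_0$. As $s\ge\frac14$, the use of \eqref{eq:coh} then costs only a fixed
constant. The matrix thus changes by $O(\epsilon_0)$ and remains invertible, and
$|\delta\mu|\le C\|e\|_s$. Finally \eqref{eq:d} determines $\phi$, since
$\av{\theta'}=1$.

Two applications of \eqref{eq:coh} and one derivative give the bound on $Y$. The
three dropped terms give the second bound. When $E=0$, nothing has been dropped,
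so $D\cF(X)Y=e$ is equivalent to \eqref{eq:a}--\eqref{eq:d}. This proves the last
statement.
\end{proof}

\begin{lem}\label{lem:kam}
For all small enough $B$ and all $\alpha\in D$ close enough to $\alpha_*$, the
equation $\cF(X)=0$ has a solution $X_\alpha$ with $|X_\alpha|_{3/4}\le C|B|$. For
fixed $B$, the corresponding values of $\nu$ satisfy
$|\nu_\alpha-\nu_\beta|\le C|\alpha-\beta|$.
\end{lem}

\begin{proof}
Let $s_n=\frac34+2^{-n-2}$ and $X^{(0)}=0$. Define $X^{(n+1)}=X^{(n)}+Y^{(n)}$,
where $Y^{(n)}$ is given by Lemma~\ref{lem:lin} for $e=-\cF(X^{(n)})$, $s=s_n$ and
$\sigma=s_n-s_{n+1}$. This $e$ is admissible by \eqref{eq:id}. With
$\varepsilon_n=\|\cF(X^{(n)})\|_{s_n}$, Taylor's formula gives
$$\varepsilon_0\le C|B|,\qquad |Y^{(n)}|_{s_{n+1}}\le C2^{5n}\varepsilon_n,\qquad
\varepsilon_{n+1}\le C2^{10n}\varepsilon_n^2 .$$
The numbers $a_n=C2^{10(n+1)}\varepsilon_n$ satisfy $a_{n+1}\le a_n^2$. For small
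$B$, the corrections thus have total size at most $C|B|$. The iterates stay in the
domain of Lemma~\ref{lem:lin} and converge to a solution.

For the second claim, we display the dependence of $\cF$ on $\alpha$ and put
$Y=X_\beta-X_\alpha$. The parameter $\alpha$ enters $\cF$ through the shifts and
through \eqref{eq:tuple}. The first two derivatives of the curve of $X_\beta$ are
bounded in $\|\cdot\|_{1/2}$, so
$$\|\cF_\alpha(X_\beta)\|_{1/2}
=\|\cF_\alpha(X_\beta)-\cF_\beta(X_\beta)\|_{1/2}\le C|\alpha-\beta| .$$
Taylor's formula at $X_\alpha$ and the last statement of Lemma~\ref{lem:lin} give
$$|Y|_{1/4}\le C\|D\cF_\alpha(X_\alpha)Y\|_{1/2}
\le C\big(|\alpha-\beta|+|Y|_{1/2}^2\big).$$
By the Cauchy--Schwarz inequality,
$|Y|_{1/2}^2\le|Y|_{1/4}|Y|_{3/4}\le C|B|\,|Y|_{1/4}$. For small $B$, this term can
be absorbed in the left-hand side.
\end{proof}

The invariant curve is the worst case over all laws, as we show next.

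\begin{thm}\label{th:opt}
Let $B$ be small enough and $\alpha\in D$ close enough to $\alpha_*$. Let
$(q,\lambda,\nu)$ be the solution of Lemma~\ref{lem:kam}, and let $\cA$ be the
tuple \eqref{eq:tuple}. Then
\begin{itemize}
\item $\lambda(\cA)=\lambda$, and for every $\xi$ this rate is attained by the law
that concatenates the cycles $v(\xi+n\alpha)$, $n\in\mathbb Z$;
\item if $\cA$ has the finiteness property, then $v(\xi)$ does not depend on
$\xi$.
\end{itemize}
\end{thm}

\begin{proof}
Since $\av{\mathcal I}=0$, there is a periodic function $W$ of mean zero with
$W'=\mathcal I^-=p^-\cdot z'$. By \eqref{eq:id}, $L+W^+-W$ is constant, and this
constant is $\av L=0$. The map $\xi\mapsto\theta(\xi)$ is a diffeomorphism of the
circle, so we can define
$$V(\theta(\xi),y)=W(\xi)+p_y^-(\xi)\cdot(y-y(\xi)).$$
Then $V(z(\xi))=W(\xi)$. Also $dV(z(\xi))=p^-(\xi)$, because the two forms agree
on $z'$ and on the $y$-directions. Consider
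$$K(z,v)=R(z,v)-\lambda T(v)+V(F(z,v))-V(z).$$
At the point $(z(\xi),v(\xi))$, the equations $E=0$ give
$$K=L+W^+-W=0,\qquad K_y=H_y-p_y^-=0,\qquad K_v=H_v=0 .$$
On bounded sets, the $C^2$ norm of $V$ is $O(|B|)$. By Lemma~\ref{lem:hess}, there
is a fixed compact convex neighborhood $U$ of $(0,v_*)$ on which the Hessian of
$K$ in $(y,v)$ is negative definite, for every $\theta$. Hence, for $(y,v)\in U$,
\begin{equation}\label{eq:K}
K\le0,\quad\text{with equality only at the points }(z(\xi),v(\xi)).
\end{equation}

Along the invariant curve, $K=0$ and $V$ is bounded. Summing $K$ shows that the
law in the statement has a trajectory with growth rate $\lambda$. Thus
$\lambda(\cA)\ge\lambda$.

Now take any extremal trajectory. By Lemma~\ref{lem:loc}, it consists of cycles
$v^n$, starting at times $t_n$ from states with coordinates $z^n$, and
$(y^n,v^n)\in U$. At these times $|x_1|$ is bounded above and away from zero.
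Taking into account the shift by $\lambda(\cA)$ in \eqref{eq:norm}, we obtain
$$\sum_{j=0}^{n-1}K(z^j,v^j)=(\lambda(\cA)-\lambda)(t_n-t_0)+O(1).$$
By \eqref{eq:K}, it follows that $\lambda(\cA)=\lambda$ and $K(z^n,v^n)\to0$.

If $\cA$ has the finiteness property, we can choose the extremal trajectory so
that $v^n$ has some period $n_0$. Take a limit point of the sequence
$(z^{jn_0})_{j\ge0}$, with $\theta$ taken modulo $2\pi$. Under the same cycles
$v^n$, it generates an orbit on which $K=0$. By \eqref{eq:K}, this orbit lies on
the invariant curve, so $v^n=v(\xi_0+n\alpha)$ for some $\xi_0$. The continuous
function $v$ is then constant on the dense set
$\{\xi_0+jn_0\alpha \bmod 2\pi\}$, hence constant.
\end{proof}

\subsection{Failure of the Finiteness Property}

It remains to show that $v(\xi)$ is rarely constant. For $(\cA,v)$ near
$(\cA_*,v_*)$, the eigenvalues of largest modulus of $M=M(v)$ form a simple
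nonreal pair. Let $P$ be the corresponding real spectral projection, of rank two,
and put
$$\Gamma(\cA,v)=P(A_1M-MA_1)P .$$
This is an analytic function of $(\cA,v)$.

\begin{lem}\label{lem:gamma}
If repeating the cycle $v$ attains the rate $\lambda(\cA)$, then
$\Gamma(\cA,v)=0$. At $(\cA_*,v_*)$ we have $\Gamma=0$, $D_v\Gamma=0$ and
$D_\cA\Gamma\ne0$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda(\cA)$ and $\hat M=e^{-\lambda T(v)}M$. If the cycle attains
$\lambda$, then $\hat M$ has spectral radius one, and $P$ is a limit of powers of
$\hat M$. So $P$ does not increase $N$, and $\hat M$ is an isometry of the plane
$\operatorname{ran}P$ for the norm $N$.

For small $h$ of either sign, $e^{h(A_1-\lambda I)}\hat M$ belongs to $\cS(\cA)$,
since it corresponds to the cycle $(v_0,v_1+h)$. Hence $Pe^{h(A_1-\lambda I)}$ does
not increase $N$ on this plane. Taking $h=t/n$, raising to the power $n$ and
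letting $n\to\infty$, we find that $e^{tP(A_1-\lambda I)P}$ does not increase $N$
on the plane, for every $t\in\R$. It is thus a one-parameter group of isometries.

The isometries of a normed plane preserve an inner product. For this inner
product, the group consists of rotations, and $\hat M$ is also a rotation because
its eigenvalues are nonreal. They commute, so $\Gamma=0$.

For $\cA_*$ and any $v$ near $v_*$, the range of $P$ is a complex line, on which
$M$ and $PA_1P$ are complex-linear. Thus $\Gamma(\cA_*,v)=0$, which gives the
first two identities.

For the third, let $Sx=(\bar x_1,\bar x_2,0)$ and $S_\epsilon=I+\epsilon S$. The
exponential map is a local diffeomorphism at the nilpotent matrix $\tau A_0$. We
can therefore vary $A_0$ smoothly with $\epsilon$, keeping $A_1$ fixed, so that
$M(v_*)$ becomes $S_\epsilon MS_\epsilon^{-1}$. Then $P$ becomes
$S_\epsilon PS_\epsilon^{-1}$, and the derivative of $\Gamma$ at $\epsilon=0$ is
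$$P\,\big[[A_1,S],M\big]\,P=P\,[\,2i\omega_*S,M]\,P,$$
where the brackets denote commutators. On the line through $(1,-k,0)$, $S$ is
complex conjugation and $M$ is multiplication by $k^{-2}e^{i\alpha_*}$. The
derivative is therefore the map
$\zeta\mapsto4\omega_*k^{-2}\sin\alpha_*\,\bar\zeta$, which is not zero.
\end{proof}

\begin{thm}\label{th:main}
Let $d\ge4$ and $m\ge2$. The set of $m$-tuples of real $d\times d$ matrices without
the finiteness property has positive Lebesgue measure. More precisely, for almost
every $\omega_*$, it has density one at the tuple $\cA^{\omega_*}$ of
Example~\ref{ex:ref}.
\end{thm}

\begin{proof}
Almost every $\omega_*$ satisfies the assumptions made after
Example~\ref{ex:ref}. The tuples $\cA^\omega$ form a line. Let $\mathcal H$ be a
linear complement of its direction, and consider the boxes
$$\mathcal B_r=\{\cA^\omega+B:\ |\omega-\omega_*|\le r,\ B\in\mathcal H,\ |B|\le r\}.$$
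They are comparable to balls of radius $r$. It suffices to show that the tuples
with the finiteness property occupy a proportion $o(1)$ of $\mathcal B_r$ as
$r\to0$.

Fix $B$ with $|B|\le r$. The function $\alpha\mapsto\nu_\alpha$ of
Lemma~\ref{lem:kam} extends to a $C$-Lipschitz function on $\R$, bounded by $Cr$.
Put $\Omega(\alpha)=(\alpha-\pi)/\tau+\nu_\alpha$. By the intermediate value
theorem, every $\omega$ with $|\omega-\omega_*|\le r$ equals $\Omega(\alpha)$ for
some $\alpha$ with $|\alpha-\alpha_*|\le Cr$. Since $\alpha_*$ is a density point
of $D$, the values of $\alpha$ in this interval that lie outside $D$ have measure
$o(r)$. So does their image under the Lipschitz map $\Omega$, uniformly in $B$.

For every other $\omega$, Theorem~\ref{th:opt} applies to $\cA=\cA^\omega+B$. If
$\cA$ has the finiteness property, then $v(\xi)$ is a constant $v$ with
$|v-v_*|\le Cr$, and repeating this cycle attains $\lambda(\cA)$.
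Lemma~\ref{lem:gamma} gives $\Gamma(\cA,v)=0$, and Taylor's formula at
$(\cA_*,v_*)$ yields
$$\big|D_\cA\Gamma(\cA_*,v_*)\,(\cA-\cA_*)\big|\le Cr^2 .$$
Since $D_\cA\Gamma\ne0$, this confines $\cA$ to a slab that occupies a proportion
$O(r)$ of $\mathcal B_r$. Fubini's theorem completes the proof.
\end{proof}

The optimal laws of Theorem~\ref{th:opt} use only two matrices, one at a time, and
each for durations close to $\tau\approx3.62$. The failure of the finiteness
property is thus not caused by fast switching. It persists, for instance, if each
matrix must remain active for at least one unit of time.

\section{Laplacian Matrices}

We now turn to $n$ agents that average their values over a switching network. A
weighted directed graph has a \emph{Laplacian} $L$, whose off-diagonal entries are
the negatives of the weights and whose rows sum to zero. A tuple of such graphs
defines the consensus system
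$$\dot x=-L_{u(t)}x .$$
Its transition matrices are stochastic, so the polyhedral seminorm
$\max_ix_i-\min_ix_i$ used in \cite{chj} is nonincreasing. This seminorm is a norm
on the quotient $\R^n/\R\mathbf 1$. The slowest convergence to consensus is
therefore given by the exponent of the tuple that the matrices $-L_j$ induce on
this quotient.

\begin{thm}\label{th:cons}
Let $n\ge5$ and $m\ge2$. There is a set of positive Lebesgue measure of $m$-tuples
of graphs on $n$ agents, with all weights positive, for which every periodic law
converges to consensus strictly faster than the worst-case exponential rate.
\end{thm}

\begin{proof}
Consider the map that sends a tuple $(L_j)$ of matrices with zero row sums to the
tuple induced by $(-L_j)$ on $\R^n/\R\mathbf 1\cong\R^{n-1}$. It is linear and
onto. By Theorem~\ref{th:main} with $d=n-1$, there is a bounded set of positive
measure of such tuples whose images do not have the finiteness property.

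Add $t(nI-\mathbf 1\mathbf 1^\top)$ to every $L_j$. For large $t$, this translation
makes all the weights positive on the whole set. It changes each induced matrix by
$-tnI$, so it shifts all growth rates by the same amount and does not affect the
finiteness property.
\end{proof}

In particular, the conclusion holds with positive probability whenever the weights
are drawn from a density that is positive on the positive orthant. By \cite{bm},
it never holds with four agents or fewer.

\section*{Conclusion}

Periodic switching determines the worst growth rate of every continuous-time
linear system of dimension at most three \cite{bm}. We have shown that from
dimension four on, it fails to do so on a set of positive measure. For the systems
of this set, no search over periodic laws can return the exact exponent, and a
quasi-periodic law is needed.

Several questions remain. We do not know whether the finiteness property is dense
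in continuous time. Our reference system has $A_1-A_0$ of rank greater than one,
so the proof does not cover the rank-one case of classical absolute stability.
Finally, the mechanism relies on arbitrarily small changes of the switching times.
It has no direct counterpart for finitely many matrices in discrete time, and it
leaves Maesumi's conjecture itself undecided.

\begin{thebibliography}{99}

\bibitem{jungers}
R.~M. Jungers, The Joint Spectral Radius: Theory and Applications, Lecture Notes
in Control and Information Sciences, Vol. 385, Springer, 2009.

\bibitem{shorten}
R.~Shorten, F.~Wirth, O.~Mason, K.~Wulff, C.~King, Stability criteria for switched
and hybrid systems, SIAM Review 49 (2007) 545--592.

\bibitem{olfati}
R.~Olfati-Saber, R.~M. Murray, Consensus problems in networks of agents with
switching topology and time-delays, IEEE Transactions on Automatic Control 49
(2004) 1520--1533.

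\bibitem{blts}
V.~D. Blondel, J.~N. Tsitsiklis, The boundedness of all products of a pair of
matrices is undecidable, Systems \& Control Letters 41 (2000) 135--140.

\bibitem{lw}
J.~C. Lagarias, Y.~Wang, The finiteness conjecture for the generalized spectral
radius of a set of matrices, Linear Algebra and its Applications 214 (1995)
17--42.

\bibitem{chj}
P.-Y. Chevalier, J.~M. Hendrickx, R.~M. Jungers, Tight bounds for deciding
convergence of consensus systems, arXiv preprint, 2016.

\bibitem{bousch}
T.~Bousch, J.~Mairesse, Asymptotic height optimization for topical IFS, Tetris
heaps, and the finiteness conjecture, Journal of the American Mathematical Society
15 (2002) 77--111.

\bibitem{hmst}
K.~G. Hare, I.~D. Morris, N.~Sidorov, J.~Theys, An explicit counterexample to the
Lagarias--Wang finiteness conjecture, Advances in Mathematics 226 (2011)
4667--4701.

\bibitem{ms}
I.~D. Morris, N.~Sidorov, On a Devil's staircase associated to the joint spectral
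radii of a family of pairs of matrices, Journal of the European Mathematical
Society 15 (2013) 1747--1782.

\bibitem{maesumi}
M.~Maesumi, Optimal norms and the computation of joint spectral radius of
matrices, Linear Algebra and its Applications 428 (2008) 2324--2338.

\bibitem{gp}
N.~Guglielmi, V.~Protasov, Exact computation of joint spectral characteristics of
linear operators, Foundations of Computational Mathematics 13 (2013) 37--97.

\bibitem{contreras}
G.~Contreras, Ground states are generically a periodic orbit, Inventiones
Mathematicae 205 (2016) 383--412.

\bibitem{pr}
Ye.~S. Pyatnitskiy, L.~B. Rapoport, Criteria of asymptotic stability of
differential inclusions and periodic motions of time-varying nonlinear control
systems, IEEE Transactions on Circuits and Systems I 43 (1996) 219--229.

\bibitem{bm}
J.~Bochi, I.~D. Morris, A Poincar\'e--Bendixson theorem for Bebutov shifts and
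applications to switched systems, arXiv:2601.05863, 2026.

\bibitem{barabanov}
N.~E. Barabanov, Lyapunov indicator of discrete inclusions I--III, Automation and
Remote Control 49 (1988).

\bibitem{wirth}
F.~Wirth, The generalized spectral radius and extremal norms, Linear Algebra and
its Applications 342 (2002) 17--40.

\bibitem{boscain}
U.~Boscain, Stability of planar switched systems: the linear single input case,
SIAM Journal on Control and Optimization 41 (2002) 89--112.

\bibitem{sz}
D.~Salamon, E.~Zehnder, KAM theory in configuration space, Commentarii
Mathematici Helvetici 64 (1989) 84--132.

\bibitem{lm}
M.~Levi, J.~Moser, A Lagrangian proof of the invariant curve theorem for twist
mappings, Proceedings of Symposia in Pure Mathematics 69 (2001) 733--746.

\bibitem{fls}
E.~Fontich, R.~de~la Llave, Y.~Sire, Construction of invariant whiskered tori by a
parameterization method. Part I: Maps and flows in finite dimensions, Journal of
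Differential Equations 246 (2009) 3136--3213.

\bibitem{mather}
J.~N. Mather, Action minimizing invariant measures for positive definite
Lagrangian systems, Mathematische Zeitschrift 207 (1991) 169--207.

\end{thebibliography}

\end{document}
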